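\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bR}{\mathbf R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Ramsey thresholds for general graphs in randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Gamma\to(H_1,\dots,H_r)$ if every $r$-colouring of the edges of $\Gamma$ contains, for some $c$, a copy of $H_c$ in colour $c$. We consider this property for $\Gamma=G\cup\Gnp$, where $G$ is an arbitrary $n$-vertex graph of edge-density at least $d$. Its threshold has so far been studied for cliques and cycles. Here we treat general graphs.

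Let $1-\frac1{k-1}<d\le1-\frac1k$. We prove that for every graph $H$ whose vertex set cannot be split into $k$ induced forests, the threshold for $G\cup\Gnp\to(H,H)$ is $n^{-1/\nu}$, where
\[
\nu=\max_{J\subseteq H,\ e(J)\ge1}\frac{e(J)}{v(J)-2+1/\tau}
\]
and $\tau$ is the least number such that $H$ splits into $k$ induced subgraphs of maximum $2$-density at most $\tau$. This covers every graph of chromatic number greater than $2k$. A similar formula holds for pairs of different graphs. For any number of colours and any density, we determine the threshold whenever it is polynomially larger than $n^{-1/m}$, where $m$ is the largest of $2$ and the maximum $1$-densities of $H_1,\dots,H_r$.
\end{abstract}

\section{Introduction}

A {\sl randomly perturbed graph} is a union $G\cup\Gnp$ of a deterministic graph $G$ on $[n]$, called the {\em seed}, and a binomial random graph on the same vertex set. One asks how large $p$ has to be for the union to have a given property asymptotically almost surely (a.a.s.), no matter which dense seed is used. The model is due to Bohman, Frieze, and Martin~\cite{BFM}, who studied its Hamiltonicity.

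Our subject is the {\sl Ramsey} properties of this model. For graphs $\Gamma,H_1,\dots,H_r$, the notation $\Gamma\to(H_1,\dots,H_r)$ means that every colouring of $E(\Gamma)$ with colours from $[r]$ contains, for some $c\in[r]$, a copy of $H_c$ in colour $c$. Without a seed, the threshold for this property is governed by the following parameters. The {\em maximum $2$-density} of a graph $F$ is
\[
m_2(F):=\max\left(\{1\}\cup\left\{\frac{e(J)-1}{v(J)-2}:J\subseteq F,\ v(J)\ge3\right\}\right).
\]
With this convention, $m_2(F)=1$ precisely when $F$ is a forest. If $F$ has an edge and $\tau\ge1$, set
\[
m(F,\tau):=\max\left\{\frac{e(J)}{v(J)-2+1/\tau}:J\subseteq F,\ e(J)\ge1\right\}.
\]
In particular, $m_1(F):=m(F,1)$ is the {\em maximum $1$-density} of $F$. Finally, given $r\ge2$ graphs with at least one edge each, relabel them so that $m_2(F_1)\ge\dots\ge m_2(F_r)$ and set
\[
m_2(F_1,\dots,F_r):=m(F_1,m_2(F_2)).
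\]

R\"odl and Ruci\'nski~\cite{RR} proved that $n^{-1/m_2(H)}$ is the threshold for $\Gnp\to(H,\dots,H)$ whenever $H$ contains a cycle. Kohayakawa and Kreuter~\cite{KK} conjectured that $n^{-1/m_2(H_1,\dots,H_r)}$ is the threshold in the {\sl asymmetric} case, provided that two of the graphs contain cycles. Mousset, Nenadov, and Samotij~\cite{MNS} proved the $1$-statement. The $0$-statement was reduced to a deterministic problem by Bowtell, Hancock, and Hyde~\cite{BHH} and by Kuperwasser, Samotij, and Wigderson~\cite{KSW}, and that problem was solved by Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW}.

The corresponding problem for perturbed graphs goes back to Krivelevich, Sudakov, and Tetali~\cite{KST}. They showed that for seeds of density $0<d\le1/2$, the threshold for the pair $(K_t,K_3)$ is $n^{-2/(t-1)}$. Larger cliques were treated by Powierski~\cite{Pow} and by Das and Treglown~\cite{DT}. For $1-\frac1{k-1}<d\le1-\frac1k$ and $t\ge s\ge2k+1$, the latter authors proved that the threshold for $(K_t,K_s)$ is $n^{-1/m_2(K_t,K_{\lceil s/k\rceil})+o(1)}$, and they removed the error term when $k=2$ or $s\equiv1\pmod k$. They also treated pairs involving cycles. To our knowledge, no formula for general graphs has been available, even for two colours and small $d$.

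More is known when vertices are coloured in place of edges. There, Das, Morris, and Treglown~\cite{DMT} resolved the two-colour case in which one of the graphs is a clique, and general tuples are the subject of recent work of Calbet, Falgas-Ravry, and Hyde~\cite{CFH}. For perturbed sets of integers, see~\cite{AHP,DKM}.

Our approach comes from the work of Aigner-Horev, Danon, Hefetz, and Letzter~\cite{ADHL} on {\sl anti-Ramsey} properties. They find a rainbow clique in a properly coloured perturbed graph by placing its two halves in the random graph and joining them through the seed. To do so, they show that the random graph has rainbow cliques on any {\sl prescribed} family consisting of almost all vertex sets of the right size. They also observe that the colouring of the seed affects the second half only through a very unbalanced bipartite graph, whose $2^{O(n\log n)}$ colourings can be handled by a union bound. We show that these two ideas lead to the perturbed Ramsey threshold of general graphs.

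\subsection{Our results}\label{sec:results}

Throughout, $r\ge2$ and $k\ge2$ are integers, each of the graphs $H_1,\dots,H_r$ has at least one edge, and
\begin{equation}\label{eq:d}
1-\frac1{k-1}<d\le1-\frac1k.
\end{equation}
Let $\sG_{d,n}$ be the family of graphs on $[n]$ with at least $d\binom n2$ edges. We call $\widehat p=\widehat p(n)$ a {\em threshold} for $\sG_{d,n}\cup\Gnp\to(H_1,\dots,H_r)$ if the following two statements hold. If $p=\omega(\widehat p)$, then a.a.s.\ $G_n\cup\Gnp\to(H_1,\dots,H_r)$ for every sequence of seeds $G_n\in\sG_{d,n}$ (the {\em $1$-statement}). If $p=o(\widehat p)$, then this a.a.s.\ fails for some sequence of seeds (the {\em $0$-statement}).

We start with two colours. Set
\[
\tau_k(H):=\min_{V(H)=Z_1\cup\dots\cup Z_k}\ \max_{i\in[k]}\ m_2(H[Z_i]),
\]
where the minimum is over all partitions, with empty parts allowed. Thus $\tau_k(H)>1$ if and only if $V(H)$ cannot be split into $k$ induced forests.

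A natural lower bound on the threshold arises as follows. Let the seed be the $k$-partite Tur\'an graph and give all its edges colour $2$. A copy of $H_2$ in colour $2$ meets some vertex class in a graph of maximum $2$-density at least $\tau_k(H_2)$. It is therefore enough to colour the random edges inside each class so that colour $2$ avoids all such graphs and colour $1$ avoids the densest part of $H_1$. This suggests the exponent $m(H_1,\tau_k(H_2))$. The roles of the colours can be exchanged, and so we set
\[
\nu:=\max\{m(H_1,\tau_k(H_2)),\ m(H_2,\tau_k(H_1))\}.
\]
One always has $\nu\ge\max\{m_1(H_1),m_1(H_2)\}$. Our first result asserts that the construction is optimal whenever this inequality is strict.

\begin{theorem}\label{thm:two}
If $\nu>\max\{m_1(H_1),m_1(H_2)\}$, then the threshold for the property $\sG_{d,n}\cup\Gnp\to(H_1,H_2)$ is $n^{-1/\nu}$.
\end{theorem}

The hypothesis holds, for instance, if $m_1(H_1)\ge m_1(H_2)$ and $\tau_k(H_2)>1$. The symmetric case thus takes the following form.

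\begin{corollary}\label{cor:sym}
Let $H$ be a graph whose vertex set cannot be split into $k$ induced forests; any graph with $\chi(H)>2k$ qualifies. Then the threshold for the property $\sG_{d,n}\cup\Gnp\to(H,H)$ is $n^{-1/m(H,\tau_k(H))}$.
\end{corollary}

For example, $\tau_2(K_{3,3,3})=m_2(K_{2,3})=5/3$. For $d\le1/2$, the threshold for $K_{3,3,3}$ is therefore $n^{-38/135}$, as opposed to $n^{-7/26}$ without a seed. For cliques with $t\ge s\ge2k+1$, Theorem~\ref{thm:two} gives the exponent of Das and Treglown with no error term.

With more colours it may be necessary to use several of them on the seed. The following notion describes the possible constructions.

\begin{definition}\label{def:template}
Let $\psi:E(K_k)\to[r]$. A partition $V(H_c)=Z_1\cup\dots\cup Z_k$, with empty parts allowed, is {\em compatible} with $\psi$ if $\psi(ij)=c$ whenever $i\ne j$ and $H_c$ has an edge between $Z_i$ and $Z_j$.

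For $i\in[k]$ and $c\in[r]$, let $\F_{i,c}$ be a family of induced subgraphs of $H_c$, each with at least one edge. The colouring $\psi$ and these families form a {\em template} if, for every $c\in[r]$ and every compatible partition of $V(H_c)$, there is an $i\in[k]$ with $H_c[Z_i]\in\F_{i,c}$.
\end{definition}

Partitions with one non-empty part show that $H_c\in\F_{i,c}$ in every template. For non-empty families $\F_1,\dots,\F_r$, let $m_2(\F_1,\dots,\F_r)$ be the minimum of $m_2(F_1,\dots,F_r)$ over all choices $F_c\in\F_c$. The {\em value} of a template is $\min_{i\in[k]}m_2(\F_{i,1},\dots,\F_{i,r})$. Let $\mu$ be the largest value of a template, and let $\mu=0$ if there is none. Computing $\mu$ is a finite problem. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $m^*:=\max\{2,m_1(H_1),\dots,m_1(H_r)\}$.
\begin{enumerate}
\item If $\mu>m^*$, then the threshold for the property $\sG_{d,n}\cup\Gnp\to(H_1,\dots,H_r)$ is $n^{-1/\mu}$.
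\item If $\mu\le m^*$, then for every constant $\eps>0$ this property holds a.a.s.\ whenever $p\ge n^{-1/m^*+\eps}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} thus determines every threshold that is polynomially larger than $n^{-1/m^*}$. We do not determine the thresholds in the remaining range, where the formula can fail. For instance, if $d\le1/2$, then the pair $(K_3,K_3)$ has $\nu=3/2$, whereas its threshold is $n^{-1}$ by~\cite{KST}. In particular, the hypothesis of Theorem~\ref{thm:two} cannot be dropped.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Consider a colouring of $G\cup R$, where $R\sim\Gnp$. The regularity lemma yields sets $V_1,\dots,V_k$ such that each pair $(V_i,V_j)$ is dense and regular in some colour $\psi(ij)$. We try to build a copy of $H_c$ one part at a time, taking the edges inside the parts from $R$ and those between the parts from $G$. Each part has to be placed on a set with a large common neighbourhood in colour $c$.

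Almost all sets have this property. In~\cite{ADHL} the good sets are determined by the seed alone, but here they depend on its colouring, which is chosen after $R$ is exposed and has too many possible values for a union bound. We show in Section~\ref{sec:bip} that the good sets can be recognised from the colours of the edges at $O(\log^2n)$ vertices. This leaves $2^{O(n\log^2n)}$ families to consider. In Section~\ref{sec:prescribed} we prove an asymmetric Ramsey theorem in which the monochromatic copy lies on a prescribed family, and which holds for this many families at once.

In Section~\ref{sec:main} we pass to subsets $W_i\subseteq V_i$ in which each subgraph of $H_c$ is either confined, in colour $c$, to a sparse family of vertex sets, or cannot be so confined in any large subset. The graphs of the first kind form the families $\F_{i,c}$. If these fail to form a template, then some $H_c$ can be embedded. If they do form one, then its value is at most $\mu$, and this contradicts the result of Section~\ref{sec:prescribed}.

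The $0$-statement rests on a version of the Kohayakawa--Kreuter $0$-statement for families of graphs, proved in Sections~\ref{sec:avoid} and~\ref{sec:sparse}. Theorem~\ref{thm:two} is deduced in Section~\ref{sec:two}, by showing that with two colours nothing is gained from using both of them on the seed.

\section{Preliminaries}\label{sec:pre}

We begin with three simple properties of $m(F,\tau)$.

\begin{observation}\label{obs:m}
Let $F$ be a graph with an edge and let $\tau\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $m(F,\tau)$ is continuous and strictly increasing in $\tau$.
\item $\tau\le m(F,\tau)\le\max\{\tau,m_2(F)\}$.
\item The maximum defining $m(F,\tau)$ is attained by a connected subgraph.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) holds for each term of the maximum. A single edge gives the lower bound in (ii). With $t:=\max\{\tau,m_2(F)\}$, every $J\subseteq F$ with an edge satisfies $e(J)\le t(v(J)-2)+1\le t(v(J)-2+1/\tau)$, which gives the upper bound. For (iii), note that $v(J)-2+1/\tau$ is at least the sum of the same expression over the components of $J$ that contain edges.
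\end{proof}

We use Janson's inequality in the following form (see~\cite[Section~2.2]{JLR}).

\begin{theorem}\label{thm:Janson}
Let $\Omega'$ be a random subset of a finite set $\Omega$, whose elements are included independently, with possibly different probabilities. Let $A_1,\dots,A_t$ be non-empty subsets of $\Omega$, not necessarily distinct, and let $X$ count the indices $i$ with $A_i\subseteq\Omega'$. Then
\[
\Pro[X=0]\le\exp\left(-\frac{(\Ex X)^2}{2\overline\Delta}\right),\qquad\text{where}\quad\overline\Delta:=\sum_{(i,j):\,A_i\cap A_j\ne\emptyset}\Pro[A_i\cup A_j\subseteq\Omega'].
\]
\end{theorem}

Next is the container theorem of Balogh, Morris, and Samotij~\cite[Theorem~2.2]{BMS} (see also~\cite{ST}). Here $\Delta_\ell(\G)$ is the largest number of edges of $\G$ containing a given set of $\ell$ vertices.

\begin{theorem}\label{thm:containers}
For every integer $t\ge1$ and all $D,\eps>0$ there is a constant $C$ such that the following holds. Let $\G$ be a $t$-uniform hypergraph with at least one edge and let $q\in(0,1)$. Suppose that $\Delta_\ell(\G)\le Dq^{\ell-1}e(\G)/v(\G)$ for every $\ell\in[t]$. Then there is a family $\mathcal S$ of vertex sets of size at most $Cq\,v(\G)$, and for each $S\in\mathcal S$ a vertex set $g(S)$ spanning at most $\eps e(\G)$ edges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup g(S)$ for some $S\in\mathcal S$.
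\end{theorem}

A pair $(V,V')$ of disjoint vertex sets is {\em $\eps$-regular} if the edge-density between any $W\subseteq V$ and $W'\subseteq V'$ with $|W|\ge\eps|V|$ and $|W'|\ge\eps|V'|$ is within $\eps$ of that between $V$ and $V'$. The first part of the next lemma is the standard combination of the multicolour regularity lemma with Tur\'an's theorem. The second is the intersection property of regular pairs. See~\cite{KS} for both.

\begin{lemma}\label{lem:reg}
\begin{enumerate}[label=(\roman*)]
\item There is $\delta=\delta(d,r)\in(0,1)$ such that for every $\eps>0$ there is $\eta>0$ with the following property. If $n$ is large and $G\in\sG_{d,n}$ is $r$-coloured, then there are disjoint sets $V_1,\dots,V_k$ of the same size $u\ge\eta n$ and a map $\psi:E(K_k)\to[r]$ such that each pair $(V_i,V_j)$ is $\eps$-regular with density at least $\delta$ in colour $\psi(ij)$.
\item Let $(V,V')$ be $\eps$-regular with density at least $\delta>\eps$, where $|V|=|V'|=u$. If $v\ge1$ and $W\subseteq V'$ satisfies $(\delta-\eps)^{v-1}|W|>\eps u$, then at most $v\eps u^v$ of the $v$-subsets of $V$ have fewer than $(\delta-\eps)^v|W|$ common neighbours in $W$.
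\end{enumerate}
\end{lemma}

Finally, let $\rho(H):=\max\{e(J)/v(J):J\subseteq H,\ v(J)\ge1\}$. The following is a special case of a theorem of Nadara and Smulewicz~\cite{NaSm}.

\begin{theorem}\label{thm:NS}
If $\rho(H)\ge1$, then there is a set $S\subseteq V(H)$ such that $H[S]$ is a forest and $e(J)\le(\rho(H)-1)v(J)$ for every $J\subseteq H-S$.
\end{theorem}

\section{Properties of $\Gnp$}

This section contains the two facts about $\Gnp$ that we need, one for each side of the threshold.

\subsection{Monochromatic copies on prescribed sets}\label{sec:prescribed}

Fix graphs $F_1,\dots,F_r$, each with an edge, and write $v_c:=v(F_c)$. An {\em $(\eta,\beta)$-target} is a tuple $T=(U,\B_1,\dots,\B_r)$, where $U\subseteq[n]$ has size at least $\eta n$ and $\B_c\subseteq\binom U{v_c}$ has size at most $\beta|U|^{v_c}$. An injection $\varphi:V(F_c)\to U$ is {\em good} for $T$ if its image is not in $\B_c$. We say that a graph $R$ on $[n]$ {\em meets} $T$ if every $r$-colouring of $R[U]$ admits, for some $c$, a good injection that maps all edges of $F_c$ to edges of colour $c$.

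\begin{proposition}\label{prop:target}
Let $\tau>1$ satisfy $\tau\ge m_2(F_c)$ for $2\le c\le r$, and let $m\ge m(F_1,\tau)$. There is $\beta>0$, depending only on $F_1,\dots,F_r$, such that the following holds for every $\eta>0$. Let $\mathscr T$ be a fixed collection of at most $\exp(n\log^3n)$ many $(\eta,\beta)$-targets, and let $p=\omega(n^{-1/m})$. Then a.a.s.\ $\Gnp$ meets every $T\in\mathscr T$.
\end{proposition}

Ramsey statements with forbidden vertex sets were also used by Das and Treglown~\cite{DT}. The use of containers below follows Nenadov and Steger~\cite{NS}, and the device of giving each edge of $F_1$ its own probability is due to Mousset, Nenadov, and Samotij~\cite{MNS}.

\begin{proof}
Let $h:=\max_cv_c$ and $N:=n^{2-1/\tau}$. As $\tau>1$, we have $\log|\mathscr T|=o(N)$. By Ramsey's theorem and averaging, there is $\alpha\in(0,1)$ such that, for large $u$, every $r$-colouring of $K_u$ admits at least $\alpha u^{v_c}$ embeddings of $F_c$ in colour $c$ for some $c$. Set $\beta:=\alpha/(4h!)$.

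\medskip\noindent{\bf Containers.}
Fix $T\in\mathscr T$ and $c\ge2$, and let $u:=|U|$. Let $\G_c$ be the hypergraph on $\binom U2$ whose edges are the sets $\varphi(E(F_c))$, where $\varphi$ ranges over the good injections of $V(F_c)$. Let $v_c'$ be the number of non-isolated vertices of $F_c$. There are at least $u^{v_c}/2$ good injections, and each edge of $\G_c$ arises from at most $h!\,u^{v_c-v'_c}$ of them. Hence $u^{v'_c}/(2h!)\le e(\G_c)\le u^{v'_c}$.

Suppose that $\ell$ pairs lie in a common edge of $\G_c$ and cover $v$ vertices. Then $\ell-1\le\tau(v-2)$, and the number of edges containing these pairs is
\[
O(u^{v'_c-v})=O\big(n^{-(\ell-1)/\tau}u^{v'_c-2}\big).
\]
So Theorem~\ref{thm:containers} applies with $q=n^{-1/\tau}$ and $\eps=\beta$. It yields a family $\mathcal S_c$ and a map $g_c$. There is an integer $s=\Theta(N)$, independent of $T$, such that every $S=(S_2,\dots,S_r)\in\mathcal S_2\times\dots\times\mathcal S_r$ satisfies $\sum_c|S_c|\le s$.

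Given such an $S$, give each pair in $\binom U2$ the least colour $c\ge2$ for which it lies in $S_c\cup g_c(S_c)$, and colour $1$ if there is no such $c$. Consider the embeddings of $F_c$ in a colour $c\ge2$. At most $\beta h!\,u^{v_c}$ of them are not good, at most $\beta h!\,u^{v_c}$ are good and lie within $g_c(S_c)$, and $o(u^{v_c})$ use a pair from $S_c$. The total is less than $\alpha u^{v_c}$. Consequently, the set $\Phi(T,S)$ of good injections of $V(F_1)$ whose edges avoid $\bigcup_{c\ge2}(S_c\cup g_c(S_c))$ satisfies
\begin{equation}\label{eq:Phi}
|\Phi(T,S)|\ge\alpha u^{v_1}/2=\Omega(n^{v_1}).
\end{equation}

\medskip\noindent{\bf Edge probabilities.}
Choose $K=K(n)\to\infty$ with $2e(F_1)Kn^{-1/m}\le p$. We claim that there are numbers $0<p_f\le Kn^{-1/m}$, for $f\in E(F_1)$, with the following properties.
\begin{enumerate}[label=\bf(P.\arabic*),leftmargin=*]
\item\label{P1} $n^{v(J)}\prod_{f\in E(J)}p_f\ge KN$ for every $J\subseteq F_1$ with an edge.
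\item\label{P2} Every $f\in E(F_1)$ lies in a subgraph $J_f$ for which equality holds in~\ref{P1}.
\end{enumerate}
Indeed, $p_f=Kn^{-1/m}$ satisfies~\ref{P1}, since $e(J)/m\le v(J)-2+1/\tau$. Lowering the numbers $p_f$ one at a time, each as far as~\ref{P1} permits, ensures~\ref{P2}.

For $f\in E(F_1)$, let $R'_f$ and $R''_f$ have the distribution $\mathbb G(n,p_f)$, all of these graphs being independent. Set $R_f:=R'_f\cup R''_f$, and write $\bR$, $\bR'$ and $\bR''$ for the three resulting tuples. Since $2\sum_fp_f\le p$, it suffices to show that $R:=\bigcup_fR_f$ a.a.s.\ meets every $T\in\mathscr T$.

An injection $\varphi:V(F_1)\to[n]$ is {\em present} in $\bR$ if $\varphi(f)\in R_f$ for every $f\in E(F_1)$. Let $A(\bR)$ be the set of all pairs $\varphi(f)$, where $\varphi$ is present in $\bR$ and $f\in E(F_1)$. The same notions apply to $\bR'$ and $\bR''$. By~\ref{P2},
\[
\Ex|A(\bR)|\le\sum_{f\in E(F_1)}n^{v(J_f)}\prod_{f'\in E(J_f)}2p_{f'}=O(KN),
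\]
so a.a.s.\ $|A(\bR)|\le K^2N$. It remains to prove that $\Pro[\mathcal X]=o(1)$, where $\mathcal X$ is the event that $|A(\bR)|\le K^2N$ and $R$ fails to meet some $T\in\mathscr T$.

\medskip\noindent{\bf The union bound.}
Let $\mathcal Y$ be the event that $|A(\bR')|\le K^2N$ and that there are $T$ and $S$ as above such that $S_2,\dots,S_r\subseteq A(\bR')$ and no member of $\Phi(T,S)$ is present in $\bR''$.

\begin{claim}\label{clm:XY}
$\Pro[\mathcal Y]\ge2^{-e(F_1)s}\,\Pro[\mathcal X]$.
\end{claim}

\begin{proof}
Condition on an outcome of $\bR$ in $\mathcal X$. Fix a target $T$ that is not met and a colouring of $R[U]$ witnessing this. For $c\ge2$, the pairs of $A(\bR)\cap\binom U2$ with colour $c$ form an independent set $I_c$ of $\G_c$. Choose $S_c\in\mathcal S_c$ with $S_c\subseteq I_c\subseteq S_c\cup g_c(S_c)$. If some $\varphi\in\Phi(T,S)$ were present in $\bR$, then its edges would lie in $A(\bR)$ and in none of the sets $I_c$. They would all have colour $1$, contrary to the choice of the colouring. In particular, no member of $\Phi(T,S)$ is present in $\bR''$.

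For each of the at most $s$ pairs in $\bigcup_cS_c$, fix an injection that is present in $\bR$ and witnesses that this pair lies in $A(\bR)$. Given $\bR$, each edge of each $R_f$ belongs to $R'_f$ independently and with probability at least $1/2$. Hence all the fixed injections are present in $\bR'$ with conditional probability at least $2^{-e(F_1)s}$. When this happens $\mathcal Y$ holds, since $A(\bR')\subseteq A(\bR)$.
\end{proof}

To bound $\Pro[\mathcal Y]$, condition on an outcome of $\bR'$ with $|A(\bR')|\le K^2N$. The number of choices for $(T,S)$ is then at most
\[
|\mathscr T|\sum_{i\le s}\binom{\lceil rK^2N\rceil}{i}=\exp(O(N\log K)).
\]
Fix one of them, and let $X$ count the members of $\Phi(T,S)$ that are present in $\bR''$. Write $\Lambda:=n^{v_1}\prod_fp_f$. By~\eqref{eq:Phi}, $\Ex X=\Omega(\Lambda)$. Group the pairs $(\varphi,\varphi')$ according to the graph $J$ formed by the edges $f$ with $\varphi(f)=\varphi'(f)$. By~\ref{P1},
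\[
\overline\Delta\le\sum_JO\left(\frac{\Lambda^2}{n^{v(J)}\prod_{f\in E(J)}p_f}\right)=O\left(\frac{\Lambda^2}{KN}\right).
\]
Theorem~\ref{thm:Janson} gives $\Pro[X=0]\le\exp(-\Omega(KN))$. Together with Claim~\ref{clm:XY}, this yields
\[
\Pro[\mathcal X]\le\exp\big(O(N\log K)-\Omega(KN)\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Colourings avoiding families of graphs}\label{sec:avoid}

\begin{proposition}\label{prop:avoid}
Let $\F_1,\dots,\F_r$ be finite non-empty families of graphs, each graph having an edge, and let $m:=m_2(\F_1,\dots,\F_r)$. Suppose that $m>2$ and that $m>m_1(F)$ for every $F\in\bigcup_c\F_c$. If $p=o(n^{-1/m})$, then a.a.s.\ $\Gnp$ has an $r$-colouring in which, for every $c$, no member of $\F_c$ appears in colour $c$.
\end{proposition}

This is a case of the Kohayakawa--Kreuter conjecture for families, formulated in~\cite{KSW}, and we claim no novelty for it. We include a proof so as to have exactly the form we need. It follows the exploration argument of~\cite{KSW} and uses the next lemma, in which a {\em pseudoforest} is a graph with at most one cycle in each component.

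\begin{lemma}\label{lem:partition}
Let $x>2$ and let $\Gamma$ be a graph with $\rho(\Gamma)\le x$.
\begin{enumerate}[label=(\alph*)]
\item One can delete the edges of a pseudoforest from $\Gamma$ so that every remaining subgraph $J$ with $v(J)\ge3$ has $e(J)\le x(v(J)-2)+1$.
\item One can delete the edges of a forest from $\Gamma$ so that every remaining subgraph $J$ with $v(J)\ge3$ has $e(J)\le x(v(J)-3/2)$.
\end{enumerate}
\end{lemma}

Part (a) is proved in~\cite{CMSW}, as is a version of (b) with $4/3$ in place of $3/2$. It is conjectured in~\cite{KSW} that a forest suffices in (a), and a proof has been announced by Yancey~\cite{Yan}. We prove Lemma~\ref{lem:partition} directly in Section~\ref{sec:sparse}.

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Order the colours so that $t_c:=\min_{F\in\F_c}m_2(F)$ is non-increasing in $c$, and set $\tau:=t_2$. Only colours $1$ and $2$ will be used. Observation~\ref{obs:m}(ii) gives $m\ge\tau$. Combining any $F\in\F_1$ with graphs that attain $t_2,\dots,t_r$ shows that $m(F,\tau)\ge m$. In particular $\tau>1$, because $m_1(F)<m$. Set
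\[
\kappa:=2-1/\tau,\qquad w_1(J):=v(J)-e(J)/m,\qquad w_2(J):=v(J)-e(J)/\tau.
\]

For $c\in\{1,2\}$, every $F\in\F_c$ has a subgraph $J$ with $v(J)\ge3$ and $w_c(J)\le\kappa$. If $c=2$ or $m=\tau$, this follows from $m_2(F)\ge\tau>1$. Otherwise it follows from $m(F,\tau)\ge m>\tau$. Choose a minimal such subgraph in each $F\in\F_c$, and call its copies {\em $c$-cores}. Cores have no isolated vertices. A single edge has $w_c\ge\kappa$, so by minimality
\begin{equation}\label{eq:core}
\begin{gathered}
\text{every proper subgraph $J$ of a $c$-core with $e(J)\ge1$ has $w_c(J)\ge\kappa$,}\\
\text{and equality is possible only if $v(J)=2$.}
\end{gathered}
\end{equation}
Call a graph {\em bad} if each of its $2$-colourings contains a $c$-core in colour $c$ for some $c\in\{1,2\}$. We show that a.a.s.\ $\Gnp$ is not bad.

\begin{claim}\label{clm:dense}
Every bad graph $\Gamma$ satisfies $\rho(\Gamma)\ge m$.
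\end{claim}

\begin{proof}
Otherwise $\rho(\Gamma)\le x$ for some $2<x<m$. If $\tau>2$, give colour $2$ to the pseudoforest from Lemma~\ref{lem:partition}(a). If $\tau\le2$, give colour $2$ to the forest from Lemma~\ref{lem:partition}(b). Colour $2$ then has maximum $2$-density less than $\tau$, so it contains no $2$-core. In both cases, each remaining subgraph $J$ with $v(J)\ge3$ has $e(J)<m(v(J)-2+1/\tau)$. So there is no $1$-core in colour $1$.
\end{proof}

Let $\Gamma$ be a minimal bad graph. Every edge of $\Gamma$ lies in a $1$-core, as otherwise it could safely receive colour $1$. Moreover, for every partition of $E(\Gamma)$ into two non-empty sets, some core has edges in both, as otherwise the two sets could be coloured separately.

\begin{claim}\label{clm:step}
There is a constant $b$ such that the following holds. If $Y\subsetneq\Gamma$ has an edge, then there is $Q\subseteq\Gamma$ with $v(Q)\le b$ and $E(Q)\not\subseteq E(Y)$ such that $w_1(Y\cup Q)\le w_1(Y)$. If equality holds, then $V(Q)\cap V(Y)$ consists of the two ends of an edge of $Y$.
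\end{claim}

\begin{proof}
If some $1$-core $Q$ has edges both inside and outside $Y$, then $w_1(Y\cup Q)-w_1(Y)=w_1(Q)-w_1(Q\cap Y)$, and the claim follows from~\eqref{eq:core}.

Otherwise, some $2$-core $L$ has edges both inside and outside $Y$. For each edge of $L$ outside $Y$, choose a $1$-core containing it. These cores are edge-disjoint from $Y$. Split them into classes by the transitive closure of the relation of sharing an edge, and let $Q_1,\dots,Q_q$ be the unions of the classes. These graphs are pairwise edge-disjoint. Building $Q_i$ one core at a time and using~\eqref{eq:core}, we find that $w_1(Q_i)\le\kappa$.

Set $Q:=L\cup Q_1\cup\dots\cup Q_q$ and $L_0:=L\cap Y$. For $i\ge1$, let $L_i$ be the graph formed by the edges of $L$ that lie in $Q_i$, together with their ends. Each of $L_0,\dots,L_q$ is a proper subgraph of $L$ with an edge, and their edge sets partition $E(L)$. By~\eqref{eq:core}, $\kappa-v(L_i)\le-e(L_i)/\tau$. Therefore
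\begin{align*}
w_1(Y\cup Q)-w_1(Y)&\le v(L)-v(L_0)+\sum_{i=1}^q\big(w_1(Q_i)-v(L_i)\big)\\
&\le v(L)-v(L_0)-\sum_{i=1}^qe(L_i)/\tau\ =\ w_2(L)-w_2(L_0)\ \le\ 0.
\end{align*}
Equality in the first inequality means that no vertex of $V(Q_i)\setminus V(L_i)$ lies in $Y$. Equality in the last one forces $v(L_0)=2$.
\end{proof}

By Claim~\ref{clm:dense}, some subgraph of $\Gamma$ with an edge has $w_1\le0$. Applying Claim~\ref{clm:step} repeatedly, starting from this subgraph, shows that $w_1(\Gamma)\le0$.

Now start instead from a single edge $Y_0$, and use Claim~\ref{clm:step} to build $Y_0\subset Y_1\subset\cdots$. Stop at the first $t$ for which $w_1(Y_t)\le0$ or $t=\lceil\log n\rceil$. Call a step {\em costly} if it decreases $w_1$, and {\em free} otherwise. A step changes $w_1$ by one of finitely many amounts, and $w_1(Y_0)<2$. Hence the number of costly steps is at most a constant $D$.

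For each $t\ge1$, there are at most $C^t$ possibilities for the isomorphism type of $Y_t$, where $C$ is a constant. Indeed, the times of the costly steps can be chosen in at most $2^t$ ways, and each costly step in $O(t^b)$ ways. The free steps form at most $D+1$ runs, and each free step glues a graph of bounded order along one existing edge. Number the edges in order of creation. We may reorder the steps of a run, without changing its outcome, so that the numbers of the gluing edges are non-decreasing. A run is thus described by a non-decreasing sequence of at most $t$ integers of size $O(t)$, and by one of $O(1)$ choices for each step. This gives $2^{O(t)}$ options for each run.

Write $\xi:=pn^{1/m}=o(1)$. As $e(Y_t)\ge t$, a given type appears in $\Gnp$ with probability at most $n^{w_1(Y_t)}\xi^t$. The probability that $\Gnp$ is bad is therefore at most
\[
\sum_{t\ge1}(C\xi)^t+n^2(C\xi)^{\lceil\log n\rceil}=o(1).\qedhere
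\]
\end{proof}

\section{Unbalanced bipartite subgraphs of the seed}\label{sec:bip}

In this section we show that the sets with small common neighbourhoods can be described using the neighbourhoods of a few vertices. Set $M:=\lceil\log^2n\rceil$. A family of subsets of $[n]$ is {\em basic} if it has the form
\[
\{X\subseteq[n]:X\subseteq S_t\text{ for at most $\theta$ indices }t\in[M]\}
\]
for some $S_1,\dots,S_M\subseteq[n]$ and $\theta\in\{0,\dots,M\}$. A family is {\em simple} if it is a union of at most $k$ basic families. Note that
\begin{equation}\label{eq:simple}
\text{the number of simple families is }2^{O(n\log^2n)}.
\end{equation}
For a graph $Q$, let $N_Q(X)$ denote the common neighbourhood of $X$ in $Q$.

\begin{lemma}\label{lem:sample}
Fix an integer $h\ge1$ and $\lambda\in(0,1]$, and let $n$ be large. For every graph $Q$ on $[n]$ and every non-empty $W\subseteq[n]$, there is a basic family $\B$ such that every $X\subseteq[n]$ with $|X|\le h$ satisfies the following.
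\begin{enumerate}[label=(\roman*)]
\item If $X\in\B$, then $|N_Q(X)\cap W|<\lambda|W|$.
\item If $X\notin\B$, then $|N_Q(X)\cap W|\ge\lambda|W|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_M\in W$ independently and uniformly at random. Let $\B$ be defined by $S_t:=N_Q(z_t)$ and $\theta:=\lfloor\lambda M/2\rfloor$. For a given $X$, the number of indices $t$ with $X\subseteq S_t$ is binomially distributed with mean $M|N_Q(X)\cap W|/|W|$. By Hoeffding's inequality, it deviates from its mean by $\lambda M/4$ or more with probability at most $2e^{-\lambda^2M/8}=o(n^{-h})$. So for some choice of $z_1,\dots,z_M$ no set $X$ of size at most $h$ has such a deviation, and both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove the $0$-statement. Suppose that $\mu>m^*$ and $p=o(n^{-1/\mu})$, and fix a template of value $\mu$. Let $G$ be the $k$-partite Tur\'an graph with classes $V_1,\dots,V_k$. By~\eqref{eq:d}, $G\in\sG_{d,n}$. Give all edges between $V_i$ and $V_j$ the colour $\psi(ij)$. By Proposition~\ref{prop:avoid}, a.a.s.\ the random edges inside each $V_i$ can be coloured so that no member of $\F_{i,c}$ appears there in colour $c$. A copy of $H_c$ in colour $c$ would induce a compatible partition of $V(H_c)$ with $H_c[Z_i]\notin\F_{i,c}$ for every $i$. This is impossible in a template.

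The $1$-statement of Part 1 is the case $m=\mu$ of the following proposition. Part 2 follows from it by taking $m$ slightly larger than $m^*$.

\begin{proposition}\label{prop:one}
Let $m\ge\mu$ and $m>\max_cm_1(H_c)$. If $p=\omega(n^{-1/m})$, then a.a.s.\ $R\sim\Gnp$ satisfies $G\cup R\to(H_1,\dots,H_r)$ for all $G\in\sG_{d,n}$ simultaneously.
\end{proposition}

\begin{proof}
Call $(F_1,\dots,F_r)$ {\em light} if each $F_c$ is an induced subgraph of $H_c$ with an edge and $m_2(F_1,\dots,F_r)\le m$. Proposition~\ref{prop:target} applies to every light tuple with this value of $m$. To see this, relabel the colours so that $m_2(F_1)\ge\dots\ge m_2(F_r)$. If $m_2(F_2)>1$, take $\tau=m_2(F_2)$. Otherwise take $\tau$ slightly larger than $1$, which is possible by Observation~\ref{obs:m}(i) since $m(F_1,1)<m$. Let $\beta>0$ be a constant that serves for all light tuples.

Let $h:=\max_cv(H_c)$, let $\delta$ be given by Lemma~\ref{lem:reg}(i), and set
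\[
\lambda:=(\delta/2)^h,\qquad\gamma:=(\lambda/4)^k,\qquad L:=r2^h.
\]
Choose $\eps>0$ so that
\begin{equation}\label{eq:eps}
\eps<\lambda\gamma^{L+1},\qquad kh\eps\le\beta\gamma^{Lh},\qquad kh\eps\le\frac{\gamma^{(L+1)h}}{2h!},
\end{equation}
and let $\eta$ be given by Lemma~\ref{lem:reg}(i). In particular, $\eps<\delta/2$. By~\eqref{eq:simple} and Proposition~\ref{prop:target}, a.a.s.\ $R$ has the following property.
\begin{enumerate}[label=\bf(Q),leftmargin=*]
\item\label{Q} For every light tuple, $R$ meets every $(\gamma^L\eta,\beta)$-target $(U,\B_1,\dots,\B_r)$ in which each $\B_c$ is the intersection of a simple family with $\binom U{v(F_c)}$.
\end{enumerate}
The rest of the proof is deterministic. Fix $R$ satisfying~\ref{Q}, a seed $G\in\sG_{d,n}$, and an $r$-colouring of $G\cup R$. Let $V_1,\dots,V_k$, $u$ and $\psi$ be given by Lemma~\ref{lem:reg}(i), applied to the colouring of $G$.

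Let $F$ be an induced subgraph of $H_c$ with an edge, and let $W\subseteq V_i$. We say that $(c,F)$ is {\em scarce on $W$} if there is a simple family $\B$ such that
\begin{itemize}
\item $\B$ contains at most $kh\eps u^{v(F)}$ members of $\binom{V_i}{v(F)}$, and
\item $\B$ contains the vertex set of every copy of $F$ in $R[W]$ that has colour $c$.
\end{itemize}
A pair that is scarce on $W$ is scarce on every subset of $W$.

For each $i$, start with $W_i=V_i$. As long as some pair is not scarce on $W_i$ but is scarce on a subset of size at least $\gamma|W_i|$, replace $W_i$ by that subset. There are at most $L$ pairs $(c,F)$, so the process ends with $|W_i|\ge\gamma^Lu$. At that point,
\begin{equation}\label{eq:stable}
\text{a pair that is not scarce on $W_i$ is not scarce on any $W\subseteq W_i$ with $|W|\ge\gamma|W_i|$.}
\end{equation}
Let $\F_{i,c}$ consist of the graphs $F$ for which $(c,F)$ is scarce on $W_i$.

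\begin{claim}\label{clm:nottemplate}
The colouring $\psi$ and the families $\F_{i,c}$ do not form a template.
\end{claim}

\begin{proof}
Suppose that they do. Its value is at most $\mu\le m$, so there are $i\in[k]$ and a light tuple with $F_c\in\F_{i,c}$ for every $c$. Intersect the simple family witnessing the scarcity of $(c,F_c)$ with $\binom{W_i}{v(F_c)}$, and call the result $\B_c$. By~\eqref{eq:eps},
\[
|\B_c|\le kh\eps u^{v(F_c)}\le\beta|W_i|^{v(F_c)}.
\]
Hence $(W_i,\B_1,\dots,\B_r)$ is a target of the kind considered in~\ref{Q}. Our colouring shows that $R$ does not meet it, a contradiction.
\end{proof}

By Claim~\ref{clm:nottemplate}, there are a colour $c$ and a compatible partition $V(H_c)=Z_1\cup\dots\cup Z_k$ such that $H_c[Z_i]\notin\F_{i,c}$ for every $i$. Let $Q$ be the graph formed by the edges of $G$ that have colour $c$. We embed $Z_1,\dots,Z_k$ in turn, maintaining candidate sets $C_j\subseteq W_j$, where initially $C_j=W_j$. Before step $i$, the following will hold for every $j\ge i$. The set $C_j$ has size at least $(\lambda/4)^{i-1}|W_j|$, and it is completely joined in $Q$ to the image of each $Z_{i'}$ with $i'<i$ and $\psi(i'j)=c$.

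Consider step $i$, and let $v:=|Z_i|$. If $v=0$, there is nothing to do. Otherwise, for each $j>i$ with $\psi(ij)=c$, let $\B^j$ be the basic family given by Lemma~\ref{lem:sample} for $Q$ and $C_j$. Let $\B$ be the union of these families. We have $|C_j|\ge\gamma^{L+1}u$. Hence Lemma~\ref{lem:sample}(i), Lemma~\ref{lem:reg}(ii) and~\eqref{eq:eps} show that each $\B^j$ contains at most $h\eps u^v$ members of $\binom{V_i}v$. So $\B$ is a simple family containing at most $kh\eps u^v$ such members.

We claim that $R[C_i]$ contains a copy of $H_c[Z_i]$ in colour $c$ whose vertex set $X$ is not in $\B$. If $H_c[Z_i]$ has an edge, this follows from~\eqref{eq:stable}, because $|C_i|\ge\gamma|W_i|$ and $(c,H_c[Z_i])$ is not scarce on $W_i$. If it has no edges, it follows from the inequality $\binom{|C_i|}v>kh\eps u^v$, which holds for large $n$ by~\eqref{eq:eps}. Embed $Z_i$ onto this copy. For each $j>i$ with $\psi(ij)=c$, replace $C_j$ by $N_Q(X)\cap C_j$. By Lemma~\ref{lem:sample}(ii), this retains at least a $\lambda/4$ fraction of $C_j$, as required.

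After step $k$, the edges of $H_c$ inside the parts are mapped to edges of $R$ of colour $c$. Since the partition is compatible with $\psi$, the edges between the parts are mapped to edges of $Q$. We have found a copy of $H_c$ in colour $c$.
\end{proof}

\section{Two colours}\label{sec:two}

In this section we deduce Theorem~\ref{thm:two}. We need one consequence of Theorem~\ref{thm:NS}.

\begin{observation}\label{obs:forest}
Every graph $H$ with an edge has a set $S\subseteq V(H)$ such that $H[S]$ is a forest and $m_2(H-S)\le m_1(H)$.
\end{observation}

\begin{proof}
If $H$ is a forest, take $S=V(H)$. Otherwise $x:=\rho(H)$ satisfies $1\le x\le m_1(H)$, and we take $S$ from Theorem~\ref{thm:NS}. Let $J\subseteq H-S$ have $v\ge3$ vertices. If $v\ge2x-1$, then $e(J)\le(x-1)v\le x(v-2)+1$. If $v\le2x-1$, then $e(J)-1\le\binom v2-1=(v-2)(v+1)/2\le x(v-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
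By symmetry, assume that $\nu=m(H_1,\tau)$, where $\tau:=\tau_k(H_2)$. Since $\nu>m_1(H_1)$, we have $\tau>1$. Every $3$-degenerate graph can be split greedily into two induced forests. So $H_2$ has a subgraph of minimum degree at least $4$, and thus $\nu>m_1(H_2)>2$. Hence $\nu>m^*$, and by Theorem~\ref{thm:main} it suffices to prove that $\mu=\nu$.

We first show that $\mu\ge\nu$. Observation~\ref{obs:forest} gives $\tau\le m_1(H_2)<\nu$. Let $\psi$ give every edge colour $2$. For every $i$, let $\F_{i,1}$ consist of the induced subgraphs $F$ of $H_1$ that have an edge and satisfy $m(F,\tau)\ge\nu$. Let $\F_{i,2}$ consist of the induced subgraphs $F'$ of $H_2$ with $m_2(F')\ge\tau$.

A compatible partition of $V(H_1)$ has no edges between its parts, so by Observation~\ref{obs:m}(iii) one of its parts induces a member of $\F_{i,1}$. The corresponding statement for $H_2$ is the definition of $\tau_k(H_2)$. So we have a template. Let $F\in\F_{i,1}$ and $F'\in\F_{i,2}$. By Observation~\ref{obs:m}(ii), $m_2(F)\ge\nu$. If $m_2(F')\le m_2(F)$, then $m_2(F,F')\ge m(F,\tau)\ge\nu$. Otherwise $m_2(F,F')\ge m_2(F)\ge\nu$. Thus $\mu\ge\nu$.

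Suppose now that some template has value greater than $\nu$. Let $t_{i,c}:=\min_{F\in\F_{i,c}}m_2(F)$. For each $i$, name the two colours $a(i)$ and $b(i)$ so that $t_{i,a(i)}\ge t_{i,b(i)}$. Consider a pair of graphs attaining the two minima. Observation~\ref{obs:m}(ii) shows that
\begin{equation}\label{eq:major}
t_{i,a(i)}>\nu.
\end{equation}
Next, consider $H_{a(i)}\in\F_{i,a(i)}$ together with a graph attaining $t_{i,b(i)}$. We obtain
\[
m(H_{a(i)},t_{i,b(i)})>\nu\ge m(H_{a(i)},\tau_k(H_{b(i)})),
\]
and therefore
\begin{equation}\label{eq:minor}
t_{i,b(i)}>\tau_k(H_{b(i)})\ge1.
\end{equation}
In particular, none of the families contains a forest.

Suppose that $\psi(ij)=a(i)=:c$ for some $i\ne j$. Take $S\subseteq V(H_c)$ from Observation~\ref{obs:forest}, and set $Z_j:=S$ and $Z_i:=V(H_c)\setminus S$, with all other parts empty. This partition is compatible with $\psi$. However, $H_c[Z_j]$ is a forest, and $m_2(H_c[Z_i])\le m_1(H_c)<\nu$. By~\eqref{eq:major}, no part induces a member of its family, a contradiction.

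It follows that $b(i)=\psi(ij)=b(j)$ for all $i\ne j$. So $\psi$ is constant, with value $c$ say, and $b(i)=c$ for every $i$. Every partition of $V(H_c)$ into $k$ parts is then compatible with $\psi$. By~\eqref{eq:minor}, a partition attaining $\tau_k(H_c)$ has $H_c[Z_i]\notin\F_{i,c}$ for every $i$. This contradiction proves that $\mu\le\nu$.
\end{proof}

\section{Partitions of sparse graphs}\label{sec:sparse}

It remains to prove Lemma~\ref{lem:partition}. For integers $a\ge1$ and $0\le b<2a$, a graph is {\em $(a,b)$-sparse} if every subgraph with $e\ge1$ edges and $v$ vertices has $e\le av-b$. The $(1,1)$-sparse graphs are the forests, and the $(1,0)$-sparse graphs are the pseudoforests.

We use two results of Edmonds (see~\cite{Edm,Frank}). First, the $(a,b)$-sparse edge sets of a graph are the independent sets of a matroid. The rank of an edge set $X$ is the minimum of $|X_0|+\sum_{i\ge1}(a|V(X_i)|-b)$ over all partitions of $X$ into a set $X_0$ and non-empty sets $X_1,X_2,\dots$. Second, a set can be partitioned into independent sets of given matroids if and only if the size of each of its subsets is at most the sum of the ranks of that subset. These results have the following consequences.
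\begin{enumerate}[label=\bf(M.\arabic*),leftmargin=*]
\item\label{M1} If $b\le a$, then every $(a,b)$-sparse graph is the union of $b$ forests and $a-b$ pseudoforests.
\item\label{M2} Let $y\in[0,1]$. Suppose that every subgraph of $\Gamma$ with $e\ge1$ edges and $v$ vertices satisfies $ye\le av-b$ and $(1-y)e\le a'v-b'$. Then $\Gamma$ is the union of an $(a,b)$-sparse graph and an $(a',b')$-sparse graph.
\end{enumerate}
For~\ref{M1}, it suffices to check the rank condition for a connected edge set that contains a cycle. If it has $v$ vertices, the ranks sum to $b(v-1)+(a-b)v=av-b$. For~\ref{M2}, the rank formula shows that the two ranks of any edge set $X$ are at least $y|X|$ and $(1-y)|X|$.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Write $x=j+f$, where $j\ge2$ is an integer and $0\le f<1$. Throughout, $v$ and $e\ge1$ denote the numbers of vertices and edges of a subgraph, so that $e\le\min\{\binom v2,xv\}$. Set
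\[
\ell_0:=\min\{j+1,\lceil(1-f)(2j+3)\rceil\}\ge1.
\]
Then $\Gamma$ is $(j+1,\ell_0)$-sparse. Indeed, $e\le\binom v2\le(j+1)(v-1)$ if $v\le2j+2$, and $e\le(j+1)v-(1-f)(2j+3)$ otherwise.

\medskip\noindent{\bf Part (a).}
If $v\le2x-1$, then $\binom v2\le x(v-2)+1$ for $v\ge3$. So only $v>2x-1$ needs attention. It suffices to leave a graph satisfying $e\le jv-\ell$, where $\ell\ge2x-1-fv$ for all such $v$.

Suppose that $f\ge1/2$, so that $v\ge2j+1$. Let $\ell:=\min\{j,\ell_0\}$. By~\ref{M1}, deleting a suitable pseudoforest leaves $e\le jv-\ell$. Moreover, $\ell\ge(1-f)(2j-1)=2x-1-f(2j+1)$, as required.

Suppose that $f<1/2$. Let $\ell:=\min\{2j-1,\lfloor(1-f)(2x+1)\rfloor\}$. Both terms are at least $(1-f)(2x-1)=2x-1-f(2x-1)$, so $\ell$ is large enough. We apply~\ref{M2} with $y=1/x$, $(a,b)=(1,0)$ and $(a',b')=(j,\ell)$. Clearly $ye\le v$. For $v\ge2x+1$, we have $(1-y)e\le(x-1)v\le jv-\ell$. The inequality $(1-y)v(v-1)/2\le jv-\ell$ holds at $v=2$ and at the real number $v=2x+1$, and hence between them by convexity.

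\medskip\noindent{\bf Part (b).}
The function $g(v):=v(v-1)/(2v-3)$ is increasing for $v\ge3$, and only those $v$ with $g(v)>x$ need attention. Note that $g(2j-1)\le j$ and $g(2j)=j+j/(4j-3)$. It suffices to leave a graph satisfying $e\le jv-\ell$, where $\ell\ge3x/2-fv$ for all such $v$. We distinguish three cases.

\smallskip
{\em Case 1: $f\ge j/(4j-3)$.} Here $v\ge2j+1$. By~\ref{M1}, deleting a suitable forest leaves $e\le jv-(\ell_0-1)$. So we need
\[
\ell_0-1\ge E:=3x/2-f(2j+1)=3j/2-f(2j-1/2).
\]
If $\ell_0=j+1$, this holds because $f\ge j/(4j-1)$. Otherwise $\ell_0=\lceil z\rceil$, where $z:=(1-f)(2j+3)$. Let $\sigma:=(2j-1/2)/(2j+3)$, and note that $\sigma\le\min\{1,(j-1)/2\}$. Then
\[
E=\sigma z-(j-1)/2\le\sigma(z-1)\le\max\{0,z-1\}\le\ell_0-1.
\]

{\em Case 2: $f<j/(4j-3)$ and $j\ge3$.} Here $f<1/3$ and $v\ge2j$. Let $\ell:=\min\{2j-1,\lfloor2j(1-f)\rfloor\}$. As $j/2\ge1+3f/2$, both terms are at least $3j/2+3f/2-2jf=3x/2-2jf$, so $\ell$ is large enough. We apply~\ref{M2} with $y=2/(2x+1)$, $(a,b)=(1,1)$ and $(a',b')=(j,\ell)$. The inequality $ye\le v-1$ follows from $e\le\binom v2$ if $v\le2x+1$, and from $e\le xv$ otherwise.

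It remains to check that $(1-y)\min\{v(v-1)/2,xv\}\le jv-\ell$ for $v\ge2$. This is clear at $v=2$. It holds at the real number $v=2x+1$, since
\[
j(2x+1)-x(2x-1)=2j(1-f)+f(1-2f)\ge\ell.
\]
It holds between these two values by convexity. It holds beyond them because $(1-y)x=x-1+1/(2x+1)\le j$.

\smallskip
{\em Case 3: $f<2/5$ and $j=2$.} Here $e\le1,3,6,10,14$ for $v=2,3,4,5,6$, respectively, and $e\le12v/5$ for $v\ge7$. In each case, $5e/14\le v-1$ and $9e/14\le2v-3$. By~\ref{M2}, deleting a suitable forest leaves $e\le2v-3\le x(v-3/2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHL} E.~Aigner-Horev, O.~Danon, D.~Hefetz, and S.~Letzter, \emph{Large rainbow cliques in randomly perturbed dense graphs}, SIAM J. Discrete Math. \textbf{36} (2022).

\bibitem{AHP} E.~Aigner-Horev and Y.~Person, \emph{Monochromatic Schur triples in randomly perturbed dense sets of integers}, SIAM J. Discrete Math. \textbf{33} (2019).

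\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{BFM} T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003).

\bibitem{BHH} C.~Bowtell, R.~Hancock, and J.~Hyde, \emph{Proof of the Kohayakawa--Kreuter conjecture for the majority of cases}, arXiv preprint, 2023.

\bibitem{CFH} A.~Calbet, V.~Falgas-Ravry, and J.~Hyde, \emph{The threshold for the asymmetric vertex-Ramsey property in randomly perturbed graphs}, arXiv:2606.30548.

\bibitem{CMSW} M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson, \emph{Resolution of the Kohayakawa--Kreuter conjecture}, Proc. London Math. Soc. \textbf{130} (2025).

\bibitem{DKM} S.~Das, C.~Knierim, and P.~Morris, \emph{Schur properties of randomly perturbed sets}, European J. Combin. \textbf{121} (2024).

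\bibitem{DMT} S.~Das, P.~Morris, and A.~Treglown, \emph{Vertex Ramsey properties of randomly perturbed graphs}, Random Structures Algorithms \textbf{57} (2020).

\bibitem{DT} S.~Das and A.~Treglown, \emph{Ramsey properties of randomly perturbed graphs: cliques and cycles}, Combin. Probab. Comput. \textbf{29} (2020).

\bibitem{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970.

\bibitem{Frank} A.~Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KK} Y.~Kohayakawa and B.~Kreuter, \emph{Threshold functions for asymmetric Ramsey properties involving cycles}, Random Structures Algorithms \textbf{11} (1997).

\bibitem{KS} J.~Koml\'os and M.~Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H os is Eighty, Vol.~2, J\'anos Bolyai Math. Soc., 1996.

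\bibitem{KST} M.~Krivelevich, B.~Sudakov, and P.~Tetali, \emph{On smoothed analysis in dense graphs and formulas}, Random Structures Algorithms \textbf{29} (2006).

\bibitem{KSW} E.~Kuperwasser, W.~Samotij, and Y.~Wigderson, \emph{On the Kohayakawa--Kreuter conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{178} (2025).

\bibitem{MNS} F.~Mousset, R.~Nenadov, and W.~Samotij, \emph{Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties}, Combin. Probab. Comput. \textbf{29} (2020).

\bibitem{NaSm} W.~Nadara and M.~Smulewicz, \emph{Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph}, Electron. J. Combin. \textbf{29} (2022).

\bibitem{NS} R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem}, Combin. Probab. Comput. \textbf{25} (2016).

\bibitem{Pow} E.~Powierski, \emph{Ramsey properties of randomly perturbed dense graphs}, arXiv preprint, 2019.

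\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015).

\bibitem{Yan} M.~Yancey, preprint on the Kohayakawa--Kreuter conjecture for families.

\end{thebibliography}

\end{document}
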